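\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\rK}{\mathbb{K}}
\newcommand{\rG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Random minimum Steiner trees with few and with many terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of $K_n$ independent exponential weights of mean $n$, and let $W_{n,k}$ be the least weight of a tree containing $k$ given vertices. Bollob\'as, Gamarnik, Riordan and Sudakov found the leading term of $W_{n,k}$ for $k=o(n)$, and left open the case $k\sim\alpha n$. We determine $W_{n,k}$ to within $o(k)$ in the whole sublinear range. For fixed $k$ we find its limit law, and for $k\to\infty$ we show that
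\[
W_{n,k}=(k-1)\log\tfrac nk-(2k-4)\log\log\tfrac nk+\big(1+\gamma+\log(j_0J_1(j_0))+\op(1)\big)k,
\]
where $j_0$ is the first zero of the Bessel function $J_0$. For $k\sim\alpha n$ we prove that $W_{n,k}/n$ converges, and identify the limit, for all $\alpha$ in an interval $[\alpha_0,1]$ with $\alpha_0<1$. Convergence for fixed $\alpha\in(0,\alpha_0)$ remains open.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Steiner tree problem} asks for the lightest tree in a weighted graph that contains a prescribed set of vertices, called \emph{terminals}. With two terminals this is the shortest path problem, and when every vertex is a terminal it is the minimum spanning tree problem. In between, one must also decide which of the other vertices to use, and the problem is NP-hard.

Both extremes are well understood on the complete graph with independent exponential weights. Scale the weights to have mean $n$, and write $W_{n,k}$ for the optimum with $k$ terminals. Frieze \cite{Fr} proved that $W_{n,n}/n\to\zeta(3)$, and Janson \cite{J} found the limit law of $W_{n,2}-\log n$. Bollob\'as, Gamarnik, Riordan and Sudakov \cite{BGRS} proved that $W_{n,k}$ is asymptotic to $(k-1)\log(n/k)$ when $k=o(n)$. At that precision an optimal tree is no better than the union of the shortest paths from one terminal to the others, which was studied in \cite{HHM}. The case $k\sim\alpha n$ was left open in \cite{BGRS}; see also \cite{AFW}, and \cite{BBB} for a study by the cavity method. As far as we know, no second-order term has been found for any sublinear $k\ge3$, and $W_{n,k}/n$ has not been shown to converge for any $\alpha\in(0,1)$.

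Here we find the optimal cost per terminal, up to an additive $o(1)$, for every $k=o(n)$ and for every $k\ge\alpha_0n$, where $\alpha_0<1$ is an absolute constant. This solves the linear problem near $\alpha=1$ and gives three terms of its solution as $\alpha\to0$. We do not solve it for intermediate $\alpha$.

Part of our argument resembles the work of Addario-Berry, Barrett and Corsini \cite{ABC}, who reach the minimum spanning tree by re-optimizing small pieces of the graph. Their \emph{eating algorithm} absorbs vertices one at a time into a solved seed, and a union bound controls all of its steps at once. For Steiner trees, eating one terminal at a time gives the right order of magnitude. We show that eating a slowly growing number at a time is optimal to within $o(k)$. When $\alpha$ is close to $1$, we show that stability under local improvements already determines almost all of the solution. We use none of the estimates of \cite{ABC}.

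\subsection{Detailed statement of the results}

Let $\rK_n$ be the complete graph on $[n]$ with independent exponential weights $X_e$ of mean $n$. The terminals are $1,\ldots,k$, where $k\ge2$. We write $w(H)$ for the total weight of a subgraph $H$, and put $L=\log(n/k)$. The symbol $\op(k)$ denotes a random variable whose ratio to $k$ tends to $0$ in probability, and $C$ denotes an absolute constant that may change from line to line.

Let $J_0,J_1$ be the Bessel functions of the first kind. Let $j_0$ be the first positive zero of $J_0$, and put $\theta_*=j_0J_1(j_0)=1.248\ldots$. Define $v_2,v_3,\ldots$ by inverting a power series:
\begin{equation}\label{eq:v}
y=\sum_{m\ge1}v_{m+1}\frac{\theta^m}{m!}\qquad\Longleftrightarrow\qquad\theta=\sqrt{2y}\,J_1\big(\sqrt{2y}\big).
\end{equation}
Thus $v_2=1$, $v_3=1/2$ and $v_4=5/8$. We check in Appendix~\ref{app} that all $v_q$ are positive and that
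\begin{equation}\label{eq:vasym}
\log(v_q/q!)=-q\log\theta_*+O(\log q).
\end{equation}
Let $G_0,G_1,\ldots$ be independent with $\Pp(G_i\le x)=\exp(-e^{-x})$. Their mean is Euler's constant $\gamma$.

\begin{thm}\label{thm:few}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] If $k\ge2$ is fixed, then in distribution
\[
W_{n,k}-(k-1)\log n+(2k-4)\log\log n\longrightarrow G_1+\cdots+G_k-G_0-\log v_k .
\]
\item[(b)] If $k\to\infty$ and $k=o(n)$, then with $c_*=1+\gamma+\log\theta_*=1.799\ldots$,
\[
W_{n,k}=(k-1)L-(2k-4)\log L+c_*k+\op(k).
\]
\end{itemize}
\end{thm}

The case $k=2$ is Janson's theorem. Since (b) holds for every sequence $k=o(n)$ tending to infinity, a diagonal argument gives, for each $\eps>0$,
\[
\lim_{\alpha\to0}\limsup_{n\to\infty}\Pp\left(\left|\frac{W_{n,\lfloor\alpha n\rfloor}}{\alpha n}-\log\frac1\alpha+2\log\log\frac1\alpha-c_*\right|>\eps\right)=0 .
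\]

For the second result, fix $\alpha\in(0,1]$ and a cutoff $K\ge2$. We define a map on probability laws on the triangle $\mathcal D=\{(x,y):x,y\ge0,\ x+y\le K\}$. Let $(w_i)$ be a Poisson process of rate one on $[0,K]$, and let $(x_i,y_i)$ be independent samples from the input law. Independently, take a vertex which is a terminal with probability $\alpha$. Its \emph{price} $\rho$ is $K$, except that a terminal has price $0$ with probability $1/K$. The output is the law of $(x,y)$, where
\begin{equation}\label{eq:rec}
\begin{gathered}
z=\min\Big\{\rho,\ \min_i\big(x_i+\max(w_i,y_i)\big)\Big\},\qquad g=\sum_i(y_i-w_i)^+,\\
y=\begin{cases}z&\text{at a terminal,}\\ \min(z,g)&\text{otherwise,}\end{cases}\qquad x=z-y .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:many}
There is $\alpha_0<1$ such that the following holds for $\alpha\in[\alpha_0,1]$. For every $K\ge2$, the map \eqref{eq:rec} has a unique fixed point. If $(x,y)$ and $(x',y')$ are independent samples from it, then
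\[
c_K(\alpha)=\tfrac14\,\E\big[\max(y-x',\,y'-x,\,0)^2\big]
\]
has a limit $c(\alpha)$ as $K\to\infty$. Whenever $k/n\to\alpha$, we have $W_{n,k}/n\to c(\alpha)$ in probability.
\end{thm}

\subsection{Overview of the proof}\label{sec:overview}

We first record what can be achieved by eating one vertex at a time. Both theorems use this bound to join up a few leftover components.

\begin{fact}\label{fact:seed}
Fix $U\subset[n]$ and an integer $1\le s\le|U|$. There is a random variable $Y$ with $\E Y\le C\sqrt{s|U|}\log(en/s)$ such that any $s$ or fewer vertices of $U$ lie in a connected subgraph of weight at most $Y$. In particular, $\E W_{n,k}\le Ck(L+1)$.
\end{fact}

\begin{proof}
Fix a set $S$ of size $i$, and run Dijkstra's algorithm from $v\notin S$. Step $r$ takes an exponential time of mean $n/(r(n-r))$, and the vertices are found in an independent uniform order. The probability that $S$ is not reached before step $r$ is at most $((n-r)/(n-1))^i$. Hence
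\[
\|\dist(v,S)\|_2\le\sum_{r=1}^{n-1}\frac{\sqrt2\,n}{r(n-r)}\Big(\frac{n-r}{n-1}\Big)^{i/2}\le C\log(en/i).
\]
Now fix a seed $S\subset U$ of size $s$, and join each of its vertices to the nearest earlier one. This has expected cost at most $Cs\log(en/s)$. By Cauchy--Schwarz, any $s$ vertices of $U$ can then be joined to $S$ at cost at most $(s\sum_{v\in U}\dist(v,S)^2)^{1/2}$.
\end{proof}

From now until the end of Section~\ref{sec:lower} we assume $k=o(n)$, so that $L\to\infty$. The variables $G_1,\ldots,G_k$ measure how long it takes to get away from each terminal. To separate this effect from the rest, we contract a ball of $R$ vertices around each terminal, where $2\le R\le\lceil e^{\sqrt L}\rceil$.

Put $N=n-kR$, and note that $n/N=1+o(1/L)$. Let $\rG$ be the multigraph with $k$ terminals of \emph{mass} $R$ and $N$ \emph{ordinary} vertices of mass $1$, in which the weights of the edges between two vertices form a Poisson process on $(0,\infty)$. The rate of this process is the product of the two masses divided by $N$, and different pairs are independent. Let $W^*$ be the least weight of a tree in $\rG$ containing all terminals.

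\begin{prop}\label{prop:contract}
One can couple $\rK_n$ and $\rG$ with variables $\sigma_1,\ldots,\sigma_k$ so that the following hold. The $\sigma_i$ are independent of each other and of $\rG$, and each is distributed as the maximum of $R-1$ independent exponentials of mean one. Moreover:
\begin{itemize}
\item[(a)] the terminals of any tree $T$ of $\rG$ lie in a connected subgraph of $\rK_n$ of weight at most $\frac nN\big(w(T)+\sum_i\deg_T(i)\sigma_i\big)$;
\item[(b)] if $R$ is fixed, then $W_{n,k}\ge W^*+\sum_i\sigma_i-\op(k)$.
\end{itemize}
\end{prop}

As $R\to\infty$, the variable $\sigma_i-\log R$ converges in law to $G_i$, its mean tends to $\gamma$, and its variance stays bounded.

Define $t(m,q,\mu)$ as the solution $t$ of
\begin{equation}\label{eq:t}
\binom mq v_qR^qN^{1-q}L^{2q-4}e^t=\mu .
\end{equation}
The left side approximates the expected number of trees of weight at most $t$ that join $q$ out of $m$ given terminals and have no unusually light part. The factor $v_q$ is the volume of the permitted branch lengths. Put $t_k=t(k,k,1)$. Then
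\begin{equation}\label{eq:tk}
t_k+k\log R=b_{n,k}+o(k),\qquad\text{where}\quad b_{n,k}=(k-1)\log n-(2k-4)\log L-\log v_k .
\end{equation}
A \emph{bite} of size $q$ from a set $A$ of terminals is a tree in $\rG$ that contains exactly $q$ terminals, all of which are leaves and belong to $A$.

\begin{prop}\label{prop:bite}
Let $R=\lceil e^{\sqrt L}\rceil$. Let $A$ be a set of $m\ge k/L^3$ terminals, let $2\le q\le\min(m,L^{1/5})$, and let $k/L\le\mu\le10k$. Uniformly in these choices, the probability that there is no bite of size $q$ from $A$ with weight at most $t(m,q,\mu)$ is at most $\exp(-(1-o(1))\mu)$.
\end{prop}

Taking bites repeatedly gives the upper bound for large $k$.

\begin{prop}\label{prop:eating}
If $k\to\infty$, then $W_{n,k}\le b_{n,k}+\gamma k+\op(k)$.
\end{prop}

For the lower bound we keep $R$ fixed.

\begin{prop}\label{prop:lower}
Fix $R\ge2$.
\begin{itemize}
\item[(a)] If $k$ is fixed, then $\liminf\Pp(W^*>t_k+x)\ge\exp(-e^x)$ for every real $x$.
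\item[(b)] If $k\to\infty$, then $\Pp(W^*>t_k-\eps k)\to1$ for every $\eps>0$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Suppose $k$ is fixed, and note that $\Pp(-G_0>x)=\exp(-e^x)$. Apply Proposition~\ref{prop:bite} with $m=q=k$ and $\mu=e^x$. With Proposition~\ref{prop:contract}(a) and \eqref{eq:tk}, this gives
\[
\liminf\Pp(W_{n,k}-b_{n,k}\le x)\ge\Pp(G_1+\cdots+G_k-G_0\le x).
\]
Propositions~\ref{prop:contract}(b) and~\ref{prop:lower}(a) bound the limit superior by the same expression with $\sigma_i-\log R$ in place of $G_i$ for $1\le i\le k$. Letting $R\to\infty$ proves (a).

Suppose $k\to\infty$. Propositions~\ref{prop:contract}(b) and~\ref{prop:lower}(b) give $W_{n,k}\ge b_{n,k}+(\E\sigma_1-\log R)k-\op(k)$ for each fixed $R$. Together with Proposition~\ref{prop:eating}, this shows that $W_{n,k}=b_{n,k}+\gamma k+\op(k)$. Part (b) now follows from \eqref{eq:vasym} and Stirling's formula.
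\end{proof}

Section~\ref{sec:contract} proves Proposition~\ref{prop:contract} and sets up the counting of trees. Section~\ref{sec:eating} proves Propositions~\ref{prop:bite} and~\ref{prop:eating}, and Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}. Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}, which can be read directly after Fact~\ref{fact:seed}. Section~\ref{sec:conclusion} treats other weight distributions and lists some questions. The volume computations are in Appendix~\ref{app}.

\section{Contracting the terminals and counting trees}\label{sec:contract}

\subsection{Proof of Proposition~\ref{prop:contract}}

We grow balls by Dijkstra's algorithm, as in \cite{J,BGRS}. The lower bound is a moat-packing argument of the kind used in \cite{GW}.

For $i=1,\ldots,k$ in turn, run Dijkstra's algorithm from $i$ in the graph induced by $i$ and the non-terminals outside $B_1\cup\cdots\cup B_{i-1}$. Stop when the explored set $B_i$ has $R$ vertices, and let $\tau_i$ be its radius. For $a\in B_i$, let $\phi_i(a)$ be $\tau_i$ minus the distance found from $i$ to $a$. Put $\phi_i=0$ outside $B_i$.

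At each step the number of available vertices is deterministic and lies between $N$ and $n$. Hence $\sigma_i\le\tau_i\le(n/N)\sigma_i$, where $\sigma_i=\sum_{r<R}E_{i,r}/r$ and the $E_{i,r}$ are independent exponentials of mean one. This $\sigma_i$ has the stated law.

Consider an edge $ab$ that does not lie inside a ball. If $a\in B_i$ and $b$ is a non-terminal outside $B_1\cup\cdots\cup B_i$, the exploration has revealed only that $X_{ab}>\phi_i(a)$. In that case put $X'_{ab}=X_{ab}-\phi_i(a)$. The other such edges were never examined, and for them we put $X'_{ab}=X_{ab}$. Given the exploration, the $X'_{ab}$ are independent exponentials of mean $n$. Contract each ball and multiply these weights by $N/n$. The least weights between pairs of vertices then have the same joint law as in $\rG$, and we use them as the first points of its Poisson processes.

An edge of $\rG$ at terminal $i$ can be extended inside $B_i$ to reach $i$. The extension and the amount subtracted from the edge at $B_i$ together cost at most $\tau_i$. This proves (a).

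For (b), let $T$ be an optimal tree in $\rK_n$. Let $I$ be the set of $i$ for which no edge of $T$ joins $B_i$ to another ball. With the convention that $X'=0$ inside balls, every edge $ab$ of $T$ satisfies
\[
X_{ab}\ge X'_{ab}+\sum_{i\in I}|\phi_i(a)-\phi_i(b)|.
\]
The function $\phi_i$ equals $\tau_i$ at $i$ and vanishes at the other terminals. Summing over $T$ therefore gives $W_{n,k}\ge W^*+\sum_{i\in I}\sigma_i$.

The expected number of edges between balls with $X'\le L^2$ is at most $(kRL)^2/n=o(k)$. By Fact~\ref{fact:seed}, $T$ has $\op(k)$ edges heavier than $L^2$. So $k-|I|=\op(k)$, and $\sum_{i\notin I}\sigma_i=\op(k)$ by Cauchy--Schwarz. \qed

\subsection{Shapes and branch lengths}

A \emph{shape} is a tree with $q\ge2$ labelled leaves whose other vertices have degree three. It has $2q-3$ edges, which we call \emph{branches}. There are at most $(2q)^q$ shapes.

Let $Q$ be a set of $q$ marked vertices, of any masses. A \emph{$Q$-tree} is a tree that contains $Q$, has all its leaves in $Q$, and otherwise uses only ordinary vertices. Every $Q$-tree arises from a shape by replacing the branches with paths whose interior vertices are ordinary. Here we allow \emph{trivial} branches, whose paths have no edges. A marked vertex of degree $d$ accounts for $d-1$ trivial branches.

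\begin{lemma}\label{lem:count}
Fix a shape and its set of trivial branches. The expected number of corresponding $Q$-trees has density at most
\begin{equation}\label{eq:density}
N^{1-q}\,\Pi\,\exp\Big(\sum_e\ell_e\Big),\qquad\text{where}\quad\Pi=\prod_{u\in Q}\mathrm{mass}(u)^{\deg(u)},
\end{equation}
in the weights $\ell_e$ of the non-trivial branches. Suppose that no branch is trivial, that $q\le L^{1/5}$, and that $\sum_e\ell_e\le qL$. Then the trees with at most $L^2$ vertices already contribute $1-o(1)$ times \eqref{eq:density}.
\end{lemma}

\begin{proof}
Suppose the non-trivial branch $e$ has $h_e\ge1$ edges, and let $h=\sum h_e$. The tree has $V=h+1-q$ unmarked vertices. Writing $(N)_V$ for the falling factorial, the density is
\[
(N)_V\,N^{-h}\,\Pi\prod_e\frac{\ell_e^{h_e-1}}{(h_e-1)!}.
\]
Use $(N)_V\le N^V$ and sum over the $h_e$ to get \eqref{eq:density}. After normalization, this sum gives $h-(2q-3)$ a Poisson law of mean $\sum\ell_e$ when no branch is trivial. The last assertion follows because $(N)_V=(1-o(1))N^V$ for $V\le L^2$.
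\end{proof}

In particular, the expected number of $Q$-trees with weight at most $s$ and with $\Pi\le\Pi_0$ is at most
\begin{equation}\label{eq:crude}
\big(2q(1+s)^2\big)^qN^{1-q}\,\Pi_0\,e^s .
\end{equation}

For a shape $S$ with $q$ leaves, let $P_S(\delta)$ be the set of non-negative branch lengths $(\lambda_e)$ such that
\begin{itemize}
\item the total length is $q-1-\delta$, and
\item for $2\le i<q$, the subtree spanned by any $i$ leaves has length at least $i-1$.
\end{itemize}
We measure its volume in any $2q-4$ of the coordinates. For $q=2$ it is a point, of volume one. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:volume}
We have $\sum_S\vol P_S(0)=v_q$. For $0\le\delta\le1/q$, we have $\sum_S\vol P_S(\delta)\ge(1-q\delta)^{2q}v_q$.
\end{lemma}

Finally, consider a family of trees of bounded weight, specified by finitely many linear inequalities on their edge weights. Let $Z$ count its members in $\rG$, and let $\Delta$ be the expected number of ordered pairs of distinct members that share an edge. Then
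\begin{equation}\label{eq:janson}
\exp(-\E Z)\le\Pp(Z=0)\le\exp\left(-\frac{(\E Z)^2}{\E Z+\Delta}\right).
\end{equation}
These are the inequalities of Harris and Janson \cite[Section~2.2]{JLR}. To obtain them in this form, round the weights to a grid, so that each pair of vertices carries each grid weight independently. Then let the mesh tend to zero with $n$ fixed.

\section{The eating algorithm}\label{sec:eating}

In this section $R=\lceil e^{\sqrt L}\rceil$. For $q\le L^{1/5}$, this is much larger than any factor of the form $L^{O(q)}$.

\subsection{A single bite}

\begin{proof}[Proof of Proposition~\ref{prop:bite}]
Write $t=t(m,q,\mu)$ and $\Lambda=\log(N/(mR))=L-\sqrt L+O(\log L)$. By \eqref{eq:vasym} and \eqref{eq:t},
\begin{equation}\label{eq:size}
(mR)^qN^{1-q}e^t=\mu L^{O(q)},\qquad\text{and so}\qquad(q-1)\Lambda-t=(1+o(1))\sqrt L .
\end{equation}
Let $Z$ count the $Q$-trees, over all $Q\subset A$ of size $q$, with the following properties. There are no trivial branches and at most $L^2$ vertices. The weight $s$ lies in $[t-\sqrt L,t]$. The branch weights divided by $\Lambda$ lie in $P_S(q-1-s/\Lambda)$, where $S$ is the shape. Each such tree is a bite.

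By \eqref{eq:size} we have $0\le q-1-s/\Lambda\le3L^{-1/2}$, and $q^2L^{-1/2}\to0$. Lemmas~\ref{lem:count} and~\ref{lem:volume} therefore give
\[
\E Z\ge(1-o(1))\binom mqR^qN^{1-q}\Lambda^{2q-4}v_q\int_{t-\sqrt L}^te^s\,ds=(1-o(1))\mu .
\]

To bound $\Delta$, fix a tree $T$ counted by $Z$. By the Mecke formula for Poisson processes, we may treat the edges outside $T$ as a fresh copy of $\rG$. Let $T'\ne T$ be another counted tree. Suppose the edges common to $T$ and $T'$ form a forest $H$ with $c\ge1$ components, containing $i$ terminals in total. No component contains all $q$ terminals, as that would force $T'=T$. Applying the constraints of $P_S$ to each component gives
\begin{equation}\label{eq:H}
w(H)\ge(i-c)\Lambda .
\end{equation}
A set of edges in a tree is determined by its vertices of odd degree, and $H$ has at most $2c+2q$ of these. So there are $L^{O(c+q)}$ choices of $H$ with $c$ components.

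Given $H$, choose the other $q-i$ terminals of $T'$, in at most $m^{q-i}$ ways. Contract each component of $H$ to a marked vertex. New edges can meet a component only at its ordinary vertices, so this marked vertex has mass at most $L^2$. Now $T'$ becomes a $Q'$-tree with $|Q'|=c+q-i$ and weight at most $t-w(H)$. Its new terminals are leaves, and the degrees of its marked vertices sum to at most $2|Q'|$. Also $c\le L^2$. By \eqref{eq:crude}, \eqref{eq:size} and \eqref{eq:H}, the expected number of such $T'$ is at most
\[
L^{O(c+q)}(mR)^{q-i}N^{1-c-q+i}e^{t-w(H)}\le\mu L^{O(c+q)}(mR)^{-c}.
\]
Summing over $H$ and $c\ge1$ gives $\Delta\le\E Z\cdot\mu L^{O(q)}/(mR)$. This is $o(\E Z)$, since $\mu/m\le10L^3$. The proposition follows from \eqref{eq:janson}.
\end{proof}

\subsection{Eating all the terminals}

The procedure below repeatedly merges terminals along a light tree. Greedy contraction of this kind is familiar from approximation algorithms \cite{Z}.

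\begin{proof}[Proof of Proposition~\ref{prop:eating}]
If $k\le L^{1/5}$, take a single bite with $m=q=k$ and $\mu=10k$, and apply Proposition~\ref{prop:contract}(a) and \eqref{eq:tk}. So assume $k>L^{1/5}$, and put $m_0=\max(1,\lfloor k/L^3\rfloor)$.

Initially every terminal is \emph{active}. While the number $m$ of active terminals exceeds $m_0$, put $q=\min(m,\lfloor L^{1/5}\rfloor)$ and take the lightest bite of size $q$ from the active set. One terminal of the bite stays active and eats the other $q-1$. At all times, the bites taken so far join every terminal to an active one.

There are at most $2^k$ possible active sets. By Proposition~\ref{prop:bite}, with probability at least $1-2^ke^{-9k}$ every bite has weight at most $t(m,q,10k)$. By \eqref{eq:vasym} and \eqref{eq:t},
\[
t(m,q,10k)+q\log R=\sum_{i=m-q+1}^{m-1}\Big(\log\frac Ni-2\log L+\log\theta_*\Big)+O(\log L).
\]
The summands are positive, and different bites use disjoint ranges of $i$. There are $O(kL^{-1/5})$ bites. Since $\log L=o(k)$, the sum of the left side over all bites is at most
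\[
(k-1)\big(L-2\log L+1+\log\theta_*\big)+o(k)=b_{n,k}+o(k).
\]

Let $d_i$ be the number of bites containing terminal $i$. Then $\sum_i|d_i-1|$ is at most $m_0$ plus the number of bites, which is $o(k)$. The $d_i$ depend only on $\rG$, so
\[
\sum_id_i(\sigma_i-\log R)=\gamma k+\op(k).
\]
By Proposition~\ref{prop:contract}(a), all the bites can be realized in $\rK_n$ at total cost at most $b_{n,k}+\gamma k+\op(k)$. If $m_0=1$ we are done. Otherwise, Fact~\ref{fact:seed} with $U=[k]$ and $s=m_0$ joins the remaining active terminals at expected cost $O(kL^{-1/2})$.
\end{proof}

\section{Lower bounds for few terminals}\label{sec:lower}

We now prove Proposition~\ref{prop:lower}, so $R$ is fixed. A plain first moment bound gives the wrong constant, because it counts trees with light parts that are rarely present in $\rG$.

Fix $\eta\in(0,1/2)$ and an integer $J\ge2$. Call a tree of $\rG$ \emph{dense} if all its leaves are terminals, it has $i$ terminals for some $2\le i\le J$, and its weight is less than $(i-1-\eta)L$. By \eqref{eq:crude}, the expected number of dense trees is at most
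\begin{equation}\label{eq:dense}
\sum_{i=2}^Jk^iN^{1-i}e^{(i-1-\eta)L}L^{O(1)}=ke^{-\eta L}L^{O(1)}=o(k).
\end{equation}

\subsection{A fixed number of terminals}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(a)]
Take $J=k$. By \eqref{eq:dense}, with high probability there is no dense tree. Let $Z$ count the $[k]$-trees of weight at most $t=t_k+x$ that contain no dense tree. By Lemma~\ref{lem:count}, those with a trivial branch contribute $O(N^{1-k}L^{2k-5}e^t)=o(1)$ to $\E Z$.

For the others, the branch weights divided by $L$ satisfy the conditions defining $P_S(0)$ up to an error of $\eta$, once $n$ is large. Project these relaxed sets onto $2k-4$ coordinates. The projections are compact and decrease to that of $P_S(0)$ as $\eta\downarrow0$. Lemmas~\ref{lem:count} and~\ref{lem:volume} now show that $\limsup\E Z$ is at most $e^x$ plus an error that vanishes with $\eta$. Apply the lower bound in \eqref{eq:janson} and let $\eta\downarrow0$.
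\end{proof}

\subsection{A growing number of terminals}

When $k\to\infty$, a few dense trees may exist. We cut the tree into bounded pieces and discard the pieces that meet them.

Take a shape with $k$ leaves, rooted at leaf $k$, with branch lengths $\lambda_e\ge0$ and a set $\mathcal C$ of \emph{cut} branches. Assign \emph{values} from the bottom up, as follows.
\begin{itemize}
\item A non-root leaf has value $1$.
\item An uncut branch $e$ whose lower end has value $s$ has value $(s-\lambda_e)^+$ and \emph{waste} $(\lambda_e-s)^+$.
\item A cut branch $e$ has value $0$ and waste $\lambda_e$.
\item The value of an internal vertex is the sum of the values of the two branches below it.
\end{itemize}
By induction, the value of a vertex is the maximum of the number of labelled leaves minus the length, taken over subtrees that descend from it along uncut branches. Call $\mathcal C$ \emph{tame} if $|\mathcal C|\le5k/J$, every value is at most $1+\eta$, and the total waste is at most $10k/J$.

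\begin{lemma}\label{lem:tame}
Suppose $k\to\infty$. With high probability, the following holds for every $[k]$-tree of weight at most $(k-1)L$. Represent it by a shape with lengths $\lambda_e=\ell_e/L$, and choose any branch $e_*$. Then there is a tame set containing $e_*$.
\end{lemma}

\begin{proof}
Repeatedly cut off a lowest subtree of the shape with at least $J/2$ vertices. This uses at most $4k/J$ cuts and leaves pieces with at most $J$ vertices. Also cut $e_*$ and the root branch. Finally, cut every branch of each piece containing a leaf whose terminal lies in a dense tree. By \eqref{eq:dense}, with high probability this always uses at most $5k/J$ cuts in total.

Suppose some value exceeds $1+\eta$. Then some $i\ge2$ leaves of one piece span an uncut subtree of length less than $i-1-\eta$. Its image in $\rG$ has between $i$ and $J$ terminals, so it is dense. This contradicts the last round of cuts.

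For each branch, subtract its value from that of its lower end. These differences sum to $k-1$, because the root branch has value $0$. On an uncut branch the difference is the length minus the waste. Hence the total waste is $\sum_e\lambda_e-(k-1)$ plus the sum of the values at the lower ends of the cut branches. This is at most $2|\mathcal C|$.
\end{proof}

Give each uncut branch the measure $e^{-\mathrm{waste}/\eta}(\eta\delta_0+d\lambda)$ on its length, where $\delta_0$ is a unit atom at $0$. Give each cut branch the weight $\eta$, and ignore its length. Let $M_m$ be the total measure of the choices in which all values are at most $1+\eta$, summed over all cut sets and all rooted shapes with $m$ non-root leaves.

\begin{lemma}\label{lem:mass}
For $0<\theta<\theta_*$ and all sufficiently small $\eta$, we have $\sum_{m\ge1}M_m\theta^m/m!\le C$.
\end{lemma}

\begin{proof}
Let $F(u)=j_0J_1(j_0u)/u$. This function is positive on $[0,3/2]$ and has $F(1)=\theta_*$. By \eqref{eq:bessel},
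\begin{equation}\label{eq:F}
F(u)=F(1+\eta)+\frac12\int_u^{1+\eta}(F*F)(s)\,ds,
\end{equation}
where $*$ denotes convolution on $[0,\infty)$.

Weight a structure with $m$ labelled leaves by $\theta^m/m!$. Let $\Psi_h$ be the resulting measure on the value of a vertex, summed over the structures of height at most $h$ below it. Let $\Phi_h$ be the measure on the value of the branch above that vertex. Write $|\cdot|$ for total mass. A vertex of value $s$ contributes $\mathbf 1_{[0,s]}(u)\,du+\eta\delta_s+\eta\delta_0$ through an uncut branch, and $\eta\delta_0$ through a cut one. Thus $\Psi_0=\theta\delta_1$ and
\[
\Phi_h=\Psi_h[u,\infty)\,du+\eta\Psi_h+2\eta|\Psi_h|\delta_0,\qquad\Psi_{h+1}=\theta\delta_1+\tfrac12(\Phi_h*\Phi_h)\big|_{[0,1+\eta]}.
\]
We claim that $\Psi_h[u,\infty)\le F(u)$ on $[0,1+\eta]$. For small $\eta$ this holds when $h=0$. If it holds for $h$, then $\Phi_h$ is at most $F(u)\,du$ plus a measure of mass $3\eta F(0)$. Therefore
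\[
\Psi_{h+1}[u,\infty)\le\theta+C\eta+\frac12\int_u^{1+\eta}(F*F)(s)\,ds .
\]
For small $\eta$ we have $\theta+C\eta\le F(1+\eta)$, so \eqref{eq:F} completes the induction. The sum in the lemma is $\lim_h|\Phi_h|$, which is therefore bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(b)]
Put $t=t_k-\eps k$, which is at most $(k-1)L$ for large $n$. By Lemma~\ref{lem:tame}, it suffices to bound the expected number of $[k]$-trees of weight at most $t$ that have a tame set containing a non-trivial branch $e_*$.

We apply Lemma~\ref{lem:count}, in which $\Pi$ is at most $R^k$ times a factor $R$ for each trivial branch. There are at most $2k$ choices of $e_*$. Drop the waste of $e_*$ from the total, so that tameness no longer depends on its length. Integrating the exponential in \eqref{eq:density} over this length gives at most $e^t$. Each of the other $2k-4$ branches then carries the measure $R\delta_0+d\ell\le L(\eta\delta_0+d\lambda)$.

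Put $\kappa=\eta^{-5}e^{10/\eta}$. For a tame set, $\kappa^{k/J}\eta^{|\mathcal C|}e^{-(\text{total waste})/\eta}\ge1$. Insert this factor. A cut branch other than $e_*$ now integrates to $2\eta^2\le\eta$. Hence the expected number is at most
\[
2k\,N^{1-k}R^kL^{2k-4}e^t\kappa^{k/J}M_{k-1}=2k\,e^{-\eps k}\kappa^{k/J}\frac{M_{k-1}}{v_k}\le\Big(e^{-\eps+o(1)}\kappa^{1/J}\,\frac{\theta_*}\theta\Big)^k,
\]
by \eqref{eq:t}, Lemma~\ref{lem:mass} and \eqref{eq:vasym}. Choose $\theta$ close to $\theta_*$, then $\eta$ small, then $J$ large. The bound then tends to zero.
\end{proof}

\section{Local improvements with many terminals}\label{sec:many}

To prove Theorem~\ref{thm:many}, we replace connectivity by a local constraint. We then show that the outcome of re-optimizing a large ball hardly depends on what lies outside it. This follows the objective method \cite{AS}. The use of a cutoff and of extremal boundary conditions is modelled on work on matchings \cite{GNS,W}.

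Consider the Galton--Watson tree in which the weights of the edges from a vertex to its children form a Poisson process of rate one on $[0,K]$. Give the vertices independent types and prices as in \eqref{eq:rec}. Any assignment of points of $\mathcal D$ to the vertices at depth $r$ determines $x_v,y_v,z_v$ at all smaller depths through \eqref{eq:rec}.

\begin{prop}\label{prop:decay}
There is $\alpha_0<1$ such that the following holds for all $\alpha\ge\alpha_0$ and $K\ge2$. Almost surely, as $r\to\infty$, the set of pairs $(x,y)$ attainable at the root shrinks to a point.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:many}}

The law of the limiting point in Proposition~\ref{prop:decay} is a fixed point of \eqref{eq:rec}. It is the only one, since any fixed point can be used to sample the boundary values.

Keep only the edges of $\rK_n$ of weight at most $K$, and assign prices as above. A \emph{configuration} consists of a vertex set $S\supset[k]$ and a choice for each $v\in S$. Either $v$ pays its price, or it points along an edge to another vertex of $S$ and pays the weight of that edge. No edge may be used in both directions. Take a configuration of least cost, and let $U_K$ be the total weight of the edges it uses.

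Orient an optimal Steiner tree towards one vertex, and replace its edges heavier than $K$ by prices. This shows that the least cost is at most $W_{n,k}+K$. By \cite{Fr}, this is at most $2n$ with high probability.

Each component of our configuration contains a cycle or a vertex that pays its price. With high probability there are at most $2n/K$ vertices of price zero, at most $2n/K$ vertices paying $K$, and $o(n)$ disjoint cycles. The last bound holds because the expected number of cycles of each fixed length is bounded. So Fact~\ref{fact:seed} gives, with high probability,
\begin{equation}\label{eq:sandwich}
U_K-K\le W_{n,k}\le U_K+Y_K,\qquad\text{where}\quad\E Y_K\le CnK^{-1/2}\log K .
\end{equation}

We next solve the configuration problem on a finite rooted tree. For the subtree below $v$, let $A_v$ be the least cost. Let $B_v$ be the least cost with $v\in S$, and let $B_v'$ be the least cost with $v\in S$ and $v$ excused from making a choice. Put $x_v=B_v-A_v$ and $y_v=A_v-B'_v$.

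When $v\in S$, a child $i$ contributes $B_i+w_i$ if $v$ points to it. Otherwise it contributes $\min(A_i,B_i'+w_i)=A_i-(y_i-w_i)^+$. In the notation of \eqref{eq:rec}, it follows that $B_v'=\sum_iA_i-g$ and $B_v=B_v'+z$. Also $A_v=B_v$ at a terminal, and $A_v=\min(B_v,\sum_iA_i)$ otherwise. So $(x_v,y_v)$ obeys \eqref{eq:rec}. If two trees are joined at their roots $u,v$ by an edge of weight $w$, then an optimal configuration uses that edge when $w<\max(y_u-x_v,y_v-x_u)$, and omits it when the reverse strict inequality holds.

Now take an edge of the truncated graph whose neighbourhood of depth $r$ is a tree, and freeze the use of all edges outside this tree. Our configuration cannot be improved inside it. A boundary vertex that points along a frozen edge acts as a terminal of price zero. Any other boundary vertex that is pointed to along a frozen edge acts as a terminal with its own price. In every case the boundary values lie in $\mathcal D$.

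The truncated graph is a sparse Erd\H{o}s--R\'enyi graph with $(K/2+\op(1))n$ edges. The empirical law of its edge neighbourhoods converges in probability to that of two independent Galton--Watson trees, joined by an edge of uniform weight in $[0,K]$. Let $n\to\infty$ and then $r\to\infty$. By Proposition~\ref{prop:decay}, in probability,
\[
\frac{U_K}n\longrightarrow\frac12\int_0^Kw\,\Pp\big(w<\max(y-x',y'-x)\big)\,dw=c_K(\alpha).
\]
By \eqref{eq:sandwich}, $c_{K'}(\alpha)\le c_K(\alpha)+CK^{-1/2}\log K$ for all $K,K'\ge2$. Hence $c_K(\alpha)$ converges, and \eqref{eq:sandwich} shows that $W_{n,k}/n$ has the same limit. \qed

\subsection{Proof of Proposition~\ref{prop:decay}}

Put $p=1-\alpha$, and assume that $p\le1/4$ is sufficiently small. No constant below depends on $K$.

The recursion maps into $\mathcal D$, so the sets of attainable values decrease with the depth of the boundary. Let $\ol y_v$ and $\ul y_v$ be the limits of the supremum and infimum of $y_v$. Define $\ol z_v$ and $\ul z_v$ in the same way. Let $\ol g_v$ and $\ul g_v$ be the sum $g$ in \eqref{eq:rec} computed from $\ol y$ and $\ul y$. Omitting the subscript at the root, put
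\[
D=\E\big[e^{\ol y/4}-e^{\ul y/4}\big].
\]
We shall show that $D\le CpD$.

\medskip\noindent\emph{Routes.}
Fix $0<t<K$. A \emph{route} from $v$ is a downward path $v=u_0,u_1,\ldots,u_{m+1}$, with $m\ge0$, in which $u_1,\ldots,u_m$ are non-terminals. Write $w_0,\ldots,w_m$ for its edge weights. For $1\le l\le m$, the \emph{gain} $g_l$ is the sum of $(y_i-w_i)^+$ over the children $i$ of $u_l$ other than $u_{l+1}$. The route is \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sum_{l=i}^jw_l-\sum_{l=i+1}^jg_l\le t\qquad\text{for all }0\le i\le j\le m .
\end{equation}
Equivalently, the numbers $s_1=t-w_0$ and $s_{l+1}=\min(t,s_l+g_l)-w_l$ are all non-negative.

By \eqref{eq:rec}, a vertex $v$ of price $K$ has $z_v\le t$ exactly when some child $i$ has $z_i\le t$ and $x_i\le t-w_i$. For $s\ge0$, a non-terminal $v$ has $z_v\le t$ and $x_v\le s$ exactly when some child $i$ has
\[
z_i\le t\qquad\text{and}\qquad x_i\le\min\Big(t,\ s+\sum_{j\ne i}(y_j-w_j)^+\Big)-w_i .
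\]
Iterate this, and recall that $x=0$ at terminals. We find that a feasible route from $v$ to a terminal $u$ with $z_u\le t$ forces $z_v\le t$. Conversely, if $v$ has price $K$ and $z_v\le t$, then either such a route exists or a feasible route reaches the boundary.

Let $V(g_1,\ldots,g_m)$ be the volume of the set of non-negative weights satisfying \eqref{eq:feasible}. This set lies in the simplex $\sum w_l\le t+\sum g_l$. Each $g_l$ appears in at most $(m+1)^2$ constraints. Using $s^d/d!\le4^de^{s/4}$, we get, almost everywhere,
\begin{equation}\label{eq:V}
V\le4^{m+1}e^{(t+\sum g_l)/4},\qquad0\le\frac{\partial V}{\partial g_i}\le(m+1)^24^me^{(t+\sum g_l)/4}.
\end{equation}

\medskip\noindent\emph{Tails.}
Let $a$ and $b$ be the probabilities that a terminal has $\ol z\le t$ and $\ul z\le t$, respectively. Then $1/K\le a\le b<1$. Call a route \emph{certain} if it is feasible with $\ul y$ in place of $y$ and ends at a terminal with $\ol z\le t$. Call it \emph{possible} if it is feasible with $\ol y$ in place of $y$ and ends at a terminal with $\ul z\le t$.

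Applying the previous step at levels $t'\downarrow t$ shows that a certain route from $v$ forces $\ol z_v\le t$. Routes with $m=0$ then give $1-a\le e^{-\alpha ta}$. As $a>0$, it follows that $1-a$ is at most the extinction probability of a Poisson$(\alpha t)$ branching process. Thus
\begin{equation}\label{eq:tail}
1-a\le e^{1-\alpha t}\le e^{1-3t/4}.
\end{equation}
At a non-terminal, the events $\{\ol z>t\}$ and $\{\ul z\le t<\ol z\}$ have probabilities $(1-a)/(1-1/K)$ and $(b-a)/(1-1/K)$. In particular $\E e^{\ol y/4}\le C$. Campbell's formula gives $\log\E e^{\ol g/4}=\E\int_0^{\ol y}(e^{h/4}-1)\,dh$, and likewise for $\ul g$. Hence
\begin{equation}\label{eq:g}
\E e^{\ol g/4}\le C,\qquad\E\big[e^{\ol g/4}-e^{\ul g/4}\big]\le CD .
\end{equation}

When we count routes by the Mecke formula, the pairs of upper and lower gains are independent copies of $(\ol g,\ul g)$. They are also independent of the subtree at the end of the route. By \eqref{eq:V} and \eqref{eq:g}, the expected number of $\ol y$-feasible routes with $m$ inner vertices is at most $4(Cp)^me^{t/4}$. So almost surely there is no infinite such route. The tree is locally finite, so compactness shows that a vertex of price $K$ with $\ul z\le t$ has a possible route.

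\medskip\noindent\emph{Comparing $a$ and $b$.}
Let $\ul\Gamma$ and $\ol\Gamma$ be the expected numbers of non-terminal children of the root that start a certain route and a possible route, respectively. By Poisson thinning,
\[
1-a\le(1-1/K)e^{-\alpha ta-\ul\Gamma},\qquad1-b\ge(1-1/K)e^{-\alpha tb-\ol\Gamma}.
\]
The function $\psi(s)=-\log(1-s)/s$ satisfies $\psi'(s)\ge1/(2(1-s))$. Take logarithms in the last display, divide by $a$ and $b$, and subtract. The terms $\alpha t$ cancel, and we obtain
\begin{equation}\label{eq:compare}
\frac{b-a}{2(1-a)}\le\psi(b)-\psi(a)\le\frac{\ol\Gamma}b-\frac{\ul\Gamma}a .
\end{equation}

Call a route \emph{mixed} if it is $\ul y$-feasible and ends at a terminal with $\ul z\le t$. Define $\Gamma$ from mixed routes in the same way. The difference $\ol\Gamma-\Gamma$ is at most the expected number of possible routes that are not mixed. By \eqref{eq:V} and \eqref{eq:g},
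\begin{equation}\label{eq:first}
\frac{\ol\Gamma-\Gamma}b\le\sum_{m\ge1}p^m(m+1)^24^{m+1}e^{t/4}\Big[\big(\E e^{\ol g/4}\big)^m-\big(\E e^{\ul g/4}\big)^m\Big]\le Cpe^{t/4}D .
\end{equation}

For a non-terminal child $i$ of the root, let $n_i\le n_i'$ be the numbers of certain and mixed routes that it starts. The feasibility of a route is independent of the subtree at its end, so $\E\sum_in_i/a=\E\sum_in_i'/b<\infty$. Since $\mathbf 1_{\{n\ge1\}}=n-(n-1)^+$, it follows that
\begin{equation}\label{eq:second}
\frac\Gamma b-\frac{\ul\Gamma}a\le\Big(\frac1a-\frac1b\Big)\E\sum_i(n_i-1)^+\le\frac{b-a}{ab}\,\E\sum_i\binom{n_i}2 .
\end{equation}

Two certain routes through the same child form a tree with one fork, $m\ge1$ inner vertices and $m+2$ edges. There are at most $m^2$ forms for this tree. At the fork, the next vertex of either route has $\ul y\le\ol z\le t$, because it is the end of that route or has a certain route of its own. It therefore adds at most $t$ to the gain of the other route.

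So the tree has weight at most $4t+2\sum_l\ol g_l$, where the gains $\ol g_l$ now count only children outside the tree. These gains are independent of the subtrees at the two ends. Using $s^d/d!\le8^de^{s/8}$, we get
\begin{equation}\label{eq:pairs}
\E\sum_i\binom{n_i}2\le a^2\sum_{m\ge1}m^2p^m8^{m+2}e^{t/2}\big(\E e^{\ol g/4}\big)^m\le Cpe^{t/2}a^2 .
\end{equation}

\medskip\noindent\emph{Contraction.}
Combining \eqref{eq:tail} with \eqref{eq:compare}--\eqref{eq:pairs} gives
\[
b-a\le Cpe^{-3t/4}\big(e^{t/4}D+e^{t/2}(b-a)\big).
\]
For small $p$, this yields $b-a\le Cpe^{-t/2}D$. Multiplying by $e^{t/4}$ and integrating over $t\in(0,K)$, we find that
\[
\E\big[e^{\ol z/4}-e^{\ul z/4}\big]\le CpD .
\]
At a terminal, $y=z$. At a non-terminal, $\min(\ul z,\ul g)\le\ul y\le\ol y\le\min(\ol z,\ol g)$. Hence, by \eqref{eq:g},
\[
D\le\E\big[e^{\ol z/4}-e^{\ul z/4}\big]+p\,\E\big[e^{\ol g/4}-e^{\ul g/4}\big]\le CpD .
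\]
For small $p$ this forces $D=0$. Thus $\ol y=\ul y$ and $\ol z=\ul z$ almost surely, and $x=z-y$ is determined as well. \qed

\section{Conclusion}\label{sec:conclusion}

\subsection{More general weight distributions}

Both theorems remain true when the weights are independent copies of $nX$, where $X\ge0$ and $\Pp(X\le x)=x+O(x^2)$ as $x\downarrow0$. This includes the case in which $X$ is uniform on $[0,1]$.

To see this, couple the new weights monotonically with the exponential ones. If either weight of an edge is at most $5\log n$, then their ratio is $1+O(n^{-1}\log n)$. The largest distance in $\rK_n$ is $(3+\op(1))\log n$ by \cite{J}, so with high probability it is at most $4\log n$ for both sets of weights. No edge of an optimal tree is heavier than the distance between its ends. The two optima therefore have ratio $1+O(n^{-1}\log n)$, and by Fact~\ref{fact:seed} they differ by $\op(k)$.

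\subsection{Open questions and future directions}

\begin{itemize}
\item Does $W_{n,\lfloor\alpha n\rfloor}/n$ converge for every $\alpha$? We have not tried to optimize $\alpha_0$, and we do not know whether Proposition~\ref{prop:decay} holds for small $\alpha$.
\item Theorem~\ref{thm:few}(a) suggests that $W_{n,k}$ is asymptotically normal with variance $\pi^2k/6$ when $k\to\infty$ and $k=o(n)$. Our error term is too large to decide this.
\item After rescaling, \eqref{eq:v} is the generating function for the Weil--Petersson volumes of the moduli spaces of punctured spheres \cite{KMZ}. Those spaces can also be encoded by labelled binary trees \cite{BC}. Is there a direct correspondence with the polytopes $P_S(0)$?
\item The eating algorithm searches over bites of unbounded size. Can a polynomial-time algorithm attain the constant $c_*$ throughout the sublinear range?
\end{itemize}

\appendix

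\section{Volumes of the branch-length polytopes}\label{app}

For $a>0$, the function $F(u)=aJ_1(au)/u$ has $F(0)=a^2/2$ and Laplace transform $\hat F(s)=\sqrt{s^2+a^2}-s$. Since $s\hat F-a^2/2=-\hat F^2/2$, it satisfies
\begin{equation}\label{eq:bessel}
F'=-\tfrac12F*F .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Root the shape at leaf $q$. At each vertex, and at the top of each branch, let $u$ be the number of leaves below minus the total length below. We claim that $P_S(0)$ is the set of lengths for which all these numbers lie in $[0,1]$ and $u=0$ at the root.

The condition at the root says that the total length is $q-1$. Given this, $u\le1$ at an internal vertex is the constraint for the leaves below that vertex. Similarly, $u\ge0$ at the top of a non-root branch is the constraint for the leaves not below that branch. As $u$ decreases up each branch, the conditions are necessary.

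Conversely, consider the subtree spanned by some of the leaves. Its number of non-root leaves minus its length equals $u$ at its highest point, minus the values of $u$ at the tops of the branches hanging off it. This is at most $1$, and it is at most $0$ if the subtree contains the root. The claim follows.

Let $f_m(u)$ be the density of the value $u$ at the root, summed over shapes with $m$ non-root leaves, when all values are restricted to $[0,1]$. Then $\sum_S\vol P_S(0)=f_{q-1}(0)$. We have $f_1=1$, and splitting at the highest internal vertex gives
\[
f_m(u)=\frac12\sum_{i=1}^{m-1}\binom mi\int_u^1(f_i*f_{m-i})(s)\,ds .
\]
So the formal series $f=\sum_mf_m\theta^m/m!$ satisfies \eqref{eq:bessel} and $f(1)=\theta$. Equation \eqref{eq:bessel} determines the coefficients of $f$ recursively from $y=f(0)$. Therefore $f(u)=\sqrt{2y}\,J_1(\sqrt{2y}\,u)/u$. Setting $u=1$ and comparing with \eqref{eq:v} gives $f_{q-1}(0)=v_q$.

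For the second assertion, give each leaf branch the length $1-1/(q-1)$ and each other branch the length $0$. This defines a point $\lambda^*$ of $P_S(1/(q-1))$. By convexity, $P_S(\delta)$ contains
\[
\big(1-(q-1)\delta\big)P_S(0)+(q-1)\delta\lambda^*,
\]
which has volume at least $(1-q\delta)^{2q}\vol P_S(0)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:vasym}]
We use the following form of \cite[Theorem~VI.6]{FS}. Suppose that $y=\theta\varphi(y)$, where every Taylor coefficient of $\varphi$ is positive. Suppose also that $y/\varphi(y)$ has a critical point $y_*>0$ inside the disc of convergence of $\varphi$. Then the coefficient of $\theta^m$ in $y$ is asymptotic to a positive constant times $m^{-3/2}(\varphi(y_*)/y_*)^m$.

Let $r_1<r_2<\cdots$ be the positive zeros of $J_1$. By the product formula for $J_1$, equation \eqref{eq:v} has the above form with $\varphi(y)=\prod_i(1-2y/r_i^2)^{-1}$. In particular, every $v_q$ is positive. The derivative of $y/\varphi(y)=\sqrt{2y}\,J_1(\sqrt{2y})$ is $J_0(\sqrt{2y})$, which vanishes at $y_*=j_0^2/2<r_1^2/2$. Since $y_*/\varphi(y_*)=\theta_*$, the estimate follows.
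\end{proof}

\end{document}
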